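\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\bP}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\bE}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\var}{\operatorname{var}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Kavg}{K_{\mathrm{avg}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Connectivity of inhomogeneous random key graphs\\ with arbitrary key ring sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each of $n$ sensors draws a uniformly random key ring, of its own prescribed size, from a pool of $P$ keys. Two sensors are adjacent if they share a key and the link between them is on, which happens with probability $\alpha$. We show that if every ring has at least two keys, then for each fixed $k$ the graph is $k$-connected with probability $\prod_i(1-q_i)+O(n^{-\beta})$, where $q_i$ is the probability that sensor $i$ has degree less than $k$ and $\beta=\beta(k)>0$. The error is uniform in $P$, $\alpha$ and all $n$ ring sizes. Moreover, the hitting times of $k$-connectivity and of minimum degree $k$ coincide with high probability. For $\alpha=1$ we also allow rings with a single key. This gives the asymptotically exact probability of $k$-connectivity for every scaling of the inhomogeneous random key graph. It removes the technical conditions from the zero-one laws of Ya\u{g}an, of Zhao, and of Eletreby and Ya\u{g}an, and identifies the one regime in which Ya\u{g}an's law fails without them.
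\end{abstract}

\section{Introduction}

In the key predistribution scheme of Eschenauer and Gligor \cite{EG}, every sensor of a wireless network stores $K$ keys sampled from a pool of size $P$, and sensors with a common key can communicate securely. The connectivity of the resulting random key graph is well understood \cite{BG,Ryb,YM}. To model networks whose sensors have unequal resources, Ya\u{g}an \cite{Yagan} studied the \emph{inhomogeneous} random key graph, in which a sensor stores $K_i$ keys with probability $\mu_i$, where $K_1\le\dots\le K_r$. Let $\lambda_1$ be the probability that a sensor with $K_1$ keys is adjacent to another given sensor. He proved that if $\lambda_1\sim c\log n/n$, then the probability of connectivity tends to zero for $c<1$ and to one for $c>1$. The one-law assumes
\begin{equation}\label{eq:old}
P=\Omega(n)\qquad\text{and}\qquad K_1^2/P=\omega(1/n).
\end{equation}
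Zhao \cite{Zhao} narrowed the threshold window, and Eletreby and Ya\u{g}an \cite{EY} treated $k$-connectivity with unreliable links. Both papers keep $r$ and $\boldsymbol\mu$ fixed, and both need $P=\Omega(n)$ together with a lower bound on the smallest ring.

This paper determines the probability of $k$-connectivity without such conditions. We do not group the sensors into classes. Every sensor has its own ring size, anywhere from $2$ to $P$, and the pool size and link reliability are arbitrary. In this generality, the probability that all degrees are at least $k$ is asymptotically what it would be if the degrees were independent (Theorem~\ref{thm:deg}), and a node of small degree is the only likely obstruction to $k$-connectivity (Theorem~\ref{thm:conn}). Rings with one key create a second obstruction, which we quantify when links are reliable (Theorem~\ref{thm:single}). Explicit formulas for random ring sizes follow (Corollaries~\ref{cor:iid} and~\ref{cor:classes}).

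The proof in \cite{Yagan} takes a union bound over all possible components, which requires every set of sensors to hold many distinct keys. We instead use a small part of the network to build a connected set that most other sensors can reach. We then show that the component of this set meets every edge. This reduces the problem to an estimate for \emph{two} key rings, and the same estimate controls the minimum degree.

Section~\ref{sec:model} defines the model, and Section~\ref{sec:main} states and discusses the results. Section~\ref{sec:prelim} collects the basic estimates. Theorem~\ref{thm:deg} is proved in Section~\ref{sec:deg}, Theorem~\ref{thm:conn} in Sections~\ref{sec:conn} and~\ref{sec:struct}, and Theorem~\ref{thm:single} in Section~\ref{sec:single}. The corollaries are derived in the Appendix.

Throughout, $k\ge1$ is fixed, limits are taken as $n\to\infty$, and $[n]=\{1,\dots,n\}$. An event holds with high probability (whp) if its probability tends to one. Outside the corollaries, implied constants depend only on $k$. We write $x\lesssim y$ for $x\le y(\log n)^{O(1)}$. A graph is $k$-connected if it has more than $k$ nodes and stays connected after the deletion of any fewer than $k$ of them.

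\section{Model Definitions}\label{sec:model}

A \emph{profile} is a sequence of integers $1\le a_1\le\dots\le a_n\le P$. The key rings $\Sigma_1,\dots,\Sigma_n$ are independent, and $\Sigma_i$ is uniform among the $a_i$-subsets of $[P]$. Independently, each pair $ij$ receives its own uniform variable $U_{ij}\in[0,1]$, and the link $ij$ is \emph{on} if $U_{ij}\le\alpha$. In the graph $\HH_\alpha$ on $[n]$, sensors $i$ and $j$ are adjacent if $\Sigma_i\cap\Sigma_j\neq\emptyset$ and their link is on. Thus $\HH_\alpha$ increases with $\alpha$, and $\HH_1$ is the key graph itself. We put $\HH_\alpha=\HH_1$ for $\alpha>1$.

Independent rings of sizes $a$ and $b$ intersect with probability
\[
p(a,b)=1-\binom{P-a}{b}\Big/\binom Pb .
\]
Let $\pi_{ij}=\alpha\,p(a_i,a_j)$. Conditioning on $\Sigma_i$ shows that the degree $D_i$ of sensor $i$ is a sum of independent Bernoulli variables with means $\pi_{ij}$, $j\ne i$. Set
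\[
d_i=\bE{D_i},\qquad q_i=\bP{D_i<k},\qquad Q=\sum_{i=1}^nq_i .
\]
For example, $q_i=\prod_{j\ne i}(1-\pi_{ij})$ when $k=1$. Note that $d_i$ is nondecreasing and $q_i$ is nonincreasing in $i$.

Random ring sizes are handled by conditioning and relabelling. In the \emph{$r$-class model} of \cite{Yagan} the sizes are independent and equal to $K_i$ with probability $\mu_i>0$. The number $r$ and the $\mu_i$ are fixed, while $K_1\le\dots\le K_r$, $P$ and $\alpha$ may depend on $n$ in any way. For this model we write
\[
\lambda_i=\sum_{j=1}^r\mu_j\,p(K_i,K_j),\qquad \Kavg=\sum_{j=1}^r\mu_jK_j .
\]
Finally, $\psi(x)=e^{-x}\sum_{h<k}x^h/h!$ is the probability that a Poisson variable of mean $x$ is less than $k$.

\section{Main Results and Discussion}\label{sec:main}

\subsection{The results}

In the three theorems, $\beta$ is a positive constant depending only on $k$. The error terms are uniform in all other parameters. We begin with the minimum degree.

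\begin{theorem}\label{thm:deg}
For every $P$, every $\alpha\in[0,1]$ and every profile with $a_1\ge2$,
\[
\bP{\HH_\alpha\text{ has minimum degree at least }k}=\prod_{i=1}^n(1-q_i)+O(n^{-\beta}).
\]
\end{theorem}

Our main result is the corresponding statement for $k$-connectivity.

\begin{theorem}\label{thm:conn}
For every $P$ and every profile with $a_1\ge 2$, the following holds with probability $1-O(n^{-\beta})$: for all $\alpha\in[0,1]$ simultaneously, $\HH_\alpha$ is $k$-connected if and only if its minimum degree is at least $k$. Consequently, for each $\alpha\in[0,1]$,
\begin{equation}\label{eq:main}
\bP{\HH_\alpha\text{ is $k$-connected}}=\prod_{i=1}^n(1-q_i)+O(n^{-\beta}).
\end{equation}
\end{theorem}

In particular, the graph is $k$-connected whp if and only if $Q\to0$, and it is whp not $k$-connected if $Q\to\infty$. We next admit rings with a single key.

\begin{theorem}\label{thm:single}
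Let $\alpha=1$ and $a_1\ge2$. Form $\HH_1^+$ by adding to $\HH_1$ any number $s\ge0$ of sensors, each holding one independent uniform key. Let $Z$ be the number of keys that lie in fewer than $k$ of the rings $\Sigma_1,\dots,\Sigma_n$. Then, with the $q_i$ computed in $\HH_1$,
\[
\bP{\HH_1^+\text{ is $k$-connected}}=\bE{(1-Z/P)^s}\prod_{i=1}^n(1-q_i)+O(n^{-\beta}).
\]
\end{theorem}

For independent ring sizes, a weak moment condition turns the product into an exponential.

\begin{corollary}\label{cor:iid}
Let the ring sizes be independent copies of a variable $\xi\in\{2,\dots,P\}$, where $P$, $\alpha$ and the law of $\xi$ may depend on $n$. Put $\lambda(a)=\bE{p(a,\xi)}$ and $\Lambda=n\,\bE{\psi(n\alpha\lambda(\xi))}$. If
\begin{equation}\label{eq:moment}
\bE{\xi^2}\big/\,\bE{\xi}^2=o\big(n/(\log n)^2\big),
\end{equation}
then $\bP{\HH_\alpha\text{ is $k$-connected}}=e^{-\Lambda}+o(1)$.
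\end{corollary}

\begin{corollary}\label{cor:classes}
Consider the $r$-class model.

\emph{(a)} Suppose that $K_1\ge2$, and define $\gamma_n$ by $n\alpha\lambda_1=\log n+(k-1)\log\log n+\gamma_n$. The probability that $\HH_\alpha$ is $k$-connected tends to $0$ if $\gamma_n\to-\infty$ and to $1$ if $\gamma_n\to\infty$. If $\gamma_n$ is bounded, it equals
\[
\exp\Big(-\frac{e^{-\gamma_n}}{(k-1)!}\sum_{i=1}^r\mu_i\,e^{-n\alpha(\lambda_i-\lambda_1)}\Big)+o(1).
\]

\emph{(b)} Suppose that $1=K_1<K_2$. Then $\HH_1$ is $k$-connected with probability $e^{-\Lambda^*}+o(1)$, where
\[
\Lambda^*=P\big(1-e^{-\mu_1n/P}\big)\,\psi\Big(\frac{n(\Kavg-\mu_1)}{P}\Big).
\]
\end{corollary}

Classes with equal ring sizes can be merged. For $\alpha=1$, Corollary~\ref{cor:classes} therefore covers every scaling except the trivial one in which all rings have one key. There the graph is $k$-connected exactly when all keys agree.

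\subsection{Comments on the conditions}

Suppose that $\alpha=1$ and $\lambda_1\sim c\log n/n$, as in \cite{Yagan}. If $K_1\ge2$, the critical value is $c=1$, with no further assumption. If $1=K_1<K_2$, then $\lambda_1=\Kavg/P$ and $P=\Omega(n/\log n)$, so that
\[
\Lambda^*=n^{1-c(1-\mu_1/\Kavg)+o(1)}.
\]
The critical value is again $c=1$ if $\Kavg\to\infty$, which is automatic when $P=\Omega(n)$. If instead $\Kavg$ is constant, the critical value is $\Kavg/(\Kavg-\mu_1)>1$. Thus the second condition in \eqref{eq:old} is never needed, and the first can be dropped unless $K_1=1$ and $\Kavg$ is bounded along a subsequence. For example, take $(K_1,K_2)=(1,2)$, $\mu_1=\mu_2=1/2$ and $1<c<3/2$. The graph is whp disconnected, although by \cite[Theorem 3.1]{Yagan} it whp has no isolated node. So the hypothesis $a_1\ge2$ cannot be removed from Theorem~\ref{thm:conn}.

Condition \eqref{eq:moment} is best possible. Take $\alpha=k=1$ and $P=n^3$, and let $b$ be the least integer with $p(2,b)\ge1/\log n$. Let $\xi=b$ with probability $(\log n)^2/n$, and $\xi=2$ otherwise. The ratio in \eqref{eq:moment} is asymptotic to $n/(\log n)^2$, and $\Lambda\to1$. Given that there are $N$ large rings, where $N=(\log n)^2+y\log n$ with $y$ bounded, we have $Q=e^{-y-1/2+o(1)}$. By \eqref{eq:main} and the central limit theorem, the probability of connectivity tends to $\bE{\exp(-e^{-\mathcal N-1/2})}$ with $\mathcal N$ standard normal. This exceeds $e^{-1}$ by Jensen's inequality.

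Theorem~\ref{thm:conn} cannot hold for all $k$ at once. If $P=4$, $\alpha=1$ and all $a_i=2$, then whp every degree is about $5n/6$. Yet the roughly $2n/3$ sensors whose ring is neither $\{1,2\}$ nor $\{3,4\}$ form a cut. We do not treat growing $k$, or single-key rings combined with unreliable links, and we have not optimized $\beta$.

\subsection{Comparison with related work}

The strongest earlier results that we know for the $r$-class model are the two zero-one laws contained in Corollary~\ref{cor:classes}(a). Zhao \cite{Zhao} proves the case $\alpha=k=1$ under
\[
P=\Omega(n),\qquad K_1=\omega\big(\sqrt{P/n}\big),\qquad K_r=o\big(\sqrt P\big).
\]
Eletreby and Ya\u{g}an \cite{EY} allow general $\alpha$ and $k$. Their zero-law assumes $\lambda_1=o(1)$, and their one-law assumes
\[
P=\Omega(n),\qquad K_r=o(P),\qquad K_r/K_1=o(\log n).
\]
Corollary~\ref{cor:classes}(a) removes all of these assumptions and supplies the probability inside the critical window.

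For equal ring sizes, Rybarczyk \cite{Ryb} found the sharp connectivity threshold, and Zhao, Ya\u{g}an and Gligor \cite{ZYGexact} studied the limiting probability of $k$-connectivity with unreliable links. For a general law of $\xi$ and $\alpha=1$, the latter authors \cite{ZYG} obtained the limit when, among other conditions, $\var[\xi]/\bE{\xi}^2=o(1/(n(\log n)^2))$. Condition \eqref{eq:moment} allows this ratio to be larger by a factor of $n^2$. Godehardt, Jaworski and Rybarczyk \cite{GJR} considered bounded ring sizes. Their sufficient condition for connectivity already discounts single-key rings, as $\Lambda^*$ does.

Bergman and Leskel\"a \cite{BL} and Bloznelis \cite{Bloz} study, under moment conditions, the dual graph whose nodes are the keys. Its connectivity is a different property, since it requires every key to be used. The hitting time statement in Theorem~\ref{thm:conn} is an analogue of the theorem of Bollob\'as and Thomason \cite{BT}. A version for $k=1$ and graphs sampled from a fixed graphon appears in \cite{GKP}; our connection rule changes with $n$.

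Three standard ideas enter the proofs: exposure of a random graph in several rounds, negative association in sampling without replacement \cite{JP}, and comparison of dependent with independent indicators through successive conditional probabilities, as in Serfling \cite{Ser}. We prove the forms that we need.

\section{Preliminaries}\label{sec:prelim}

Unless stated otherwise, $a_1\ge2$, $\alpha\in[0,1]$, and $n$ is large in terms of $k$.

The function $p$ is symmetric and nondecreasing. Since $1-p(a,b)\le e^{-ab/P}$,
\begin{equation}\label{eq:p}
\tfrac12\min\{1,ab/P\}\le p(a,b)\le\min\{1,ab/P\}.
\end{equation}
The increment $p(a,b+1)-p(a,b)$ is the probability that, in a random ordering of the pool, the first of $a$ given keys occupies place $b+1$. It is nonincreasing in $b$, and hence so is $p(a,b)/b$.

For a finite vector $\boldsymbol x$ with entries in $[0,1]$, let $\Phi(\boldsymbol x)$ be the probability that independent Bernoulli variables with means $x_l$ sum to less than $k$. Let $L(\boldsymbol x)\in[0,\infty]$ be the sum of the terms $-\log(1-x_l)$ after the $k-1$ largest have been deleted.

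\begin{lemma}\label{lem:phi}
Let $d=\sum_lx_l$.

\emph{(a)} We have $e^{-L(\boldsymbol x)}\le\Phi(\boldsymbol x)\le(1+d)^{k-1}e^{-L(\boldsymbol x)}$. In particular, $\Phi(\boldsymbol x)\le e^{-3d/4}$ once $d$ is large in terms of $k$.

\emph{(b)} If $0\le y_l\le x_l$ for all $l$, and $x_l\le1/2$ whenever $y_l\ne x_l$, then $\Phi(\boldsymbol y)\le\Phi(\boldsymbol x)\exp\big(2\sum_l(x_l-y_l)\big)$.

\emph{(c)} If $t=\sum_lx_l^2\le1/4$, then $\Phi(\boldsymbol x)=(1+O(t))\psi(d)$.
\end{lemma}

\begin{proof}
Write $\Phi(\boldsymbol x)=\sum_{|X|<k}\prod_{l\in X}x_l\prod_{l\notin X}(1-x_l)$. The last product is at most $e^{-L}$, which gives the upper bound in (a). The lower bound is the probability that all variables vanish, apart from the $k-1$ with largest means. Also $L\ge d-k+1$.

For (b), changing $x_l$ to $y_l$ multiplies each term of the sum by at most $(1-y_l)/(1-x_l)\le1+2(x_l-y_l)$.

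For (c), put $w_l=x_l/(1-x_l)$. Then $\prod_l(1-x_l)=e^{-d+O(t)}$, $\sum_lw_l=d+O(t)$ and $\sum_lw_l^2=O(t)$. For $h<k$, the $h$th elementary symmetric function of the $w_l$ is therefore $d^h/h!+O(t(1+d)^h)$. The claim follows because $\sum_{h<k}d^h/h!=\Theta((1+d)^{k-1})$.
\end{proof}

A \emph{probe} is an extra node with a key set $A$ and its own independent links. For $W\subseteq[n]$, let $D_W(A)$ be its number of neighbors in $W$. Write $q_W(u)$ and $L_W(u)$ for $\Phi$ and $L$ evaluated at $(\alpha p(u,a_l))_{l\in W}$. Then $\bP{D_W(A)<k}=q_W(|A|)$ and $q_i=q_{[n]\setminus\{i\}}(a_i)$. Clearly,
\begin{equation}\label{eq:delete}
q_W(u)\ge\big(1-\alpha p(u,a_j)\big)\,q_{W\setminus\{j\}}(u).
\end{equation}
The next lemma bounds the effect of shrinking a ring, even when other rings nearly fill the pool.

\begin{lemma}\label{lem:shrink}
Let $1\le u\le a\le\min\{3u,P\}$. Then $L_W(u)\ge L_W(a)/6$, unless $\alpha>1/2$ and $L_W(u)\ge\log(P/(6a))$.
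\end{lemma}

\begin{proof}
In both sums the deleted terms may be taken to be those of the largest rings. It is thus enough to show, for each $b$, that
\begin{equation}\label{eq:shrink}
1-\alpha p(u,b)\le\big(1-\alpha p(a,b)\big)^{1/6},
\end{equation}
unless $\alpha>1/2$ and $1-\alpha p(u,b)\le6a/P$. If $\alpha\le1/2$, then \eqref{eq:shrink} follows from $p(u,b)\ge p(a,b)/3$ and $1-x/3\le e^{-x/3}\le(1-x)^{1/6}$ for $0\le x\le1/2$.

Let $\alpha>1/2$ and $f(v)=1-p(v,b)$, so that $f(u)\le(1-b/P)^u$. Suppose first that $P-b\ge2a$. For $0\le t<a$ we have
\[
\frac{P-t}{P-b-t}\le1+\frac{2b}{P-b}\le(1-b/P)^{-2}.
\]
Multiplying over $t$ gives $f(a)\ge(1-b/P)^{2a}\ge f(u)^6$. By convexity, $(1-\alpha+\alpha f(u))^6\le1-\alpha+\alpha f(a)$, which is \eqref{eq:shrink}.

Suppose next that $P-b<2a$, so that $f(u)<2a/P$. Put $y=\sqrt{1-\alpha}$. If $y\ge4a/P$, then $1-\alpha p(u,b)\le y^2+(1-y^2)y/2\le y$, which implies \eqref{eq:shrink}. Otherwise $1-\alpha p(u,b)\le y+f(u)\le6a/P$.
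\end{proof}

\begin{lemma}\label{lem:probes}
For two probes with fixed key sets $A$ and $B$, let $\theta=\bP{D_W(A)<k,\ D_W(B)<k}$.

\emph{(a)} If $A\cap B=\emptyset$, then $\theta\le q_W(|A|)\,q_W(|B|)$.

\emph{(b)} If $\alpha\le1/2$, then $\theta\le q_W(|A|)\,q_W(|B|)\exp\big(2\alpha(\bE{D_W(B)}+k)\big)$.
\end{lemma}

\begin{proof}
(a) Conditioning $\Sigma_l$ to miss $A$ cannot increase its probability of missing $B$. Hence the indicators $I_l,I_l'$ of adjacency of $l$ to the two probes have nonpositive covariance. Given all other pairs, the event defining $\theta$ has indicator $f(I_l)g(I_l')$ with $f,g$ nonincreasing. Replacing $(I_l,I'_l)$ by independent variables with the same marginals therefore cannot decrease $\theta$. Do this for each $l$ in turn.

(b) Condition on the neighbor set $N$ of the first probe, where $|N|<k$. The sensors remain independent. Put $x_l=\alpha p(|B|,a_l)\le\alpha$. A sensor $l\notin N$ is adjacent to the second probe with conditional probability at least $(1-\alpha)x_l$, as we see by requiring its link to the first probe to be off. Apply Lemma~\ref{lem:phi}(b) with $y_l=(1-\alpha)x_l$ for $l\notin N$ and $y_l=0$ for $l\in N$.
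\end{proof}

From now on, $\eps=1/100$. Call sensor $i$ \emph{heavy} if $d_i>4\log n$, and \emph{light} otherwise. Call it \emph{regular} if it is light and $i\le n-n^{1-2\eps}$. The light sensors form an initial segment of $[n]$, and so do the regular ones. We denote the latter segment, which may be empty, by $[R]$.

By Lemma~\ref{lem:phi}(a), heavy sensors have $q_i\le n^{-3}$. If some light sensor is not regular, then $R=\lfloor n-n^{1-2\eps}\rfloor\ge n/2$. If $l$ is light, then $4\log n\ge d_l\ge(n-R-1)\,\alpha p(a_R,a_l)$. Hence
\begin{equation}\label{eq:rho}
\alpha p(a_i,a_l)\le\rho:=n^{-1+3\eps}\qquad\text{for $i$ regular and $l$ light.}
\end{equation}
The following is the two-ring estimate on which the proofs rest.

\begin{lemma}\label{lem:pair}
Let $i$ and $j$ be regular, possibly equal, and let $W=[n]\setminus\{i,j\}$. Let two probes have independent uniform key sets $A$ and $B$ of sizes $a_i$ and $a_j$. Then
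\[
\bP{A\cap B\ne\emptyset,\ D_W(A)<k,\ D_W(B)<k}\lesssim p(a_i,a_j)\,q_i\,\big(q_j^{1/6}+n^{-1/2}\big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:delete} and \eqref{eq:rho}, $q_W(a_i)\le2q_i$ and $q_W(a_j)\le2q_j$. Both probes have mean degree at most $4\log n$. If $\alpha\le n^{-4\eps}$, the claim follows from Lemma~\ref{lem:probes}(b).

Otherwise, \eqref{eq:rho} shows that $p:=p(a_i,a_j)$ and $a_j/P\le p(a_j,a_j)$ are at most $n^{-1+7\eps}$. By \eqref{eq:p},
\[
\bP{|A\cap B|\ge2}\le\tfrac12(a_ia_j/P)^2\le2p^2 .
\]
So this case contributes at most $4p^2q_i\le4pq_in^{-1/2}$. Given $A$ and $B$ with $|A\cap B|=1$, apply Lemma~\ref{lem:probes}(a) to $A$ and $B\setminus A$. The conditional probability is at most $2q_i\,q_W(a_j-1)$. Since $a_j\ge2$, Lemmas~\ref{lem:phi}(a) and~\ref{lem:shrink} give
\[
q_W(a_j-1)\lesssim e^{-L_W(a_j-1)}\le e^{-L_W(a_j)/6}+6a_j/P\le(2q_j)^{1/6}+6n^{-1/2}.\qedhere
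\]
\end{proof}

For $i\ne j$, let $E_{ij}$ be the event that $\Sigma_i\cap\Sigma_j\ne\emptyset$ and that each of $i,j$ has fewer than $k$ neighbors outside $\{i,j\}$. It is independent of $U_{ij}$. Suppose that
\begin{equation}\label{eq:I}
h\le R\qquad\text{and}\qquad\sum_{i\le h}q_i\le n^\eps .
\end{equation}
H\"older's inequality then gives $\sum_{i\le h}q_i^t\le n^{1-t+\eps t}$ for $0<t\le1$. Lemma~\ref{lem:pair} and \eqref{eq:rho} yield
\begin{equation}\label{eq:pairs}
\sum_{j<i\le h}\alpha\,\bP{E_{ij}}\lesssim\rho\,n^\eps\big(n^{5/6+\eps/6}+n^{1/2}\big)\lesssim n^{-1/8}.
\end{equation}

\section{A proof of Theorem \ref{thm:deg} -- The minimum degree}\label{sec:deg}

Let $F_i$ be the event that $D_j\ge k$ for all $j\le i$. We first consider regular sensors.

\begin{proposition}\label{prop:deg}
Under \eqref{eq:I}, $\big|\bP{F_h}-\prod_{i\le h}(1-q_i)\big|\lesssim n^{-\eps}$.
\end{proposition}

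\begin{proof}
Since $\bP{F_i}=\bP{F_{i-1}}-\bP{F_{i-1},D_i<k}$, the difference is at most $\sum_{i\le h}\Delta_i$, where
\[
\Delta_i=\big|\bP{F_{i-1},D_i<k}-q_i\bP{F_{i-1}}\big| .
\]
Let $F'\subseteq F_{i-1}$ be the event that all $j<i$ have degree at least $k$ in $\HH_\alpha-i$. Let $\phi_i=\bP{D_i<k\mid\Sigma_l,\ l\ne i}$. As $F'$ involves neither the ring nor the links of $i$,
\[
\big|\bP{F',D_i<k}-q_i\bP{F'}\big|=\big|\bE{\mathbf 1_{F'}(\phi_i-q_i)}\big|\le\sqrt{\var[\phi_i]}.
\]
On $F_{i-1}\setminus F'$, some $j<i$ is adjacent to $i$ and has fewer than $k$ other neighbors. For a given $j$ this has probability at most $2\rho q_j$, by \eqref{eq:delete} and \eqref{eq:rho}. If also $D_i<k$, then $E_{ij}$ occurs and the link $ij$ is on. Therefore
\[
\sum_{i\le h}\Delta_i\le\sum_{i\le h}\sqrt{\var[\phi_i]}+2\rho n^{2\eps}+\sum_{j<i\le h}\alpha\bP{E_{ij}}.
\]
The last two terms are $O(n^{-\eps})$ by \eqref{eq:pairs}.

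Now $\bE{\phi_i^2}$ is the probability that two probes with independent uniform $a_i$-sets both have fewer than $k$ neighbors in $[n]\setminus\{i\}$. If $\alpha\le n^{-4\eps}$, Lemma~\ref{lem:probes}(b) gives $\var[\phi_i]\lesssim n^{-4\eps}q_i^2$, so that $\sum_{i\le h}\sqrt{\var[\phi_i]}\lesssim n^{-\eps}$. Otherwise $p(a_i,a_i)\le n^{-1+7\eps}$. Using Lemma~\ref{lem:probes}(a) for disjoint sets and Lemma~\ref{lem:pair} for intersecting ones, we get
\[
\var[\phi_i]\lesssim n^{-1+7\eps}\big(q_i^{7/6}+q_in^{-1/2}\big).
\]
By H\"older's inequality,
\[
\sum_{i\le h}\sqrt{\var[\phi_i]}\lesssim n^{-1/2+7\eps/2}\big(n^{5/12+7\eps/12}+n^{1/4+\eps/2}\big)\lesssim n^{-\eps}.\qedhere
\]
\end{proof}

To finish the proof of Theorem~\ref{thm:deg}, suppose first that $\sum_{i\le R}q_i>n^\eps$. Choose $h\le R$ with $n^\eps-1<\sum_{i\le h}q_i\le n^\eps$. Then $\prod_{i\le h}(1-q_i)\le e^{1-n^\eps}$, and by Proposition~\ref{prop:deg} both $\bP{F_n}$ and $\prod_{i\le n}(1-q_i)$ are $\lesssim n^{-\eps}$.

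Otherwise, apply the proposition with $h=R$. Including the remaining sensors changes both quantities by at most $\sum_{i>R}q_i$. Heavy sensors contribute at most $n^{-2}$ to this sum. There are at most $n^{1-2\eps}+1$ light sensors that are not regular, and each has $q_i\le q_R\le n^\eps/R\le2n^{\eps-1}$. The sum is thus $O(n^{-\eps})$. \qed

\section{A proof of Theorem \ref{thm:conn} -- From minimum degree to $k$-connectivity}\label{sec:conn}

The main step is the following proposition, which is proved in Section~\ref{sec:struct}.

\begin{proposition}\label{prop:struct}
There is $\beta'=\beta'(k)>0$ such that, whenever $Q\le n^\eps$ in $\HH_\alpha$, the following holds with probability $1-O(n^{-\beta'})$. For every $X\subset[n]$ with $|X|<k$, a single component of $\HH_\alpha-X$ contains an endpoint of every edge of $\HH_{2\alpha}-X$.
\end{proposition}

Suppose that this conclusion holds, and that $\HH_{\alpha'}$ has minimum degree at least $k$ for some $\alpha'\in[\alpha,2\alpha]$. Every node of $\HH_{\alpha'}-X$ then lies on an edge, and so is joined to the distinguished component. Hence $\HH_{\alpha'}$ is $k$-connected. Conversely, a $k$-connected graph always has minimum degree at least $k$.

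Regard $Q=Q(\alpha)$ as a continuous nonincreasing function with $Q(0)=n$. If $Q(1)>n^\eps$, Theorem~\ref{thm:deg} shows that with the required probability every $\HH_\alpha$ has a node of degree less than $k$, and we are done.

Otherwise choose $\alpha_0$ with $Q(\alpha_0)=n^\eps$. Since $q_i\ge1-n\alpha$, we have $\alpha_0\ge1/(2n)$. Theorem~\ref{thm:deg} at $\alpha_0$ disposes of all $\alpha\le\alpha_0$ as before. For larger $\alpha$, apply Proposition~\ref{prop:struct} at the $O(\log n)$ values $2^t\alpha_0\le1$, $t=0,1,\dots$. This proves the first assertion of Theorem~\ref{thm:conn}, and \eqref{eq:main} follows from Theorem~\ref{thm:deg}. \qed

\section{A proof of Proposition \ref{prop:struct}}\label{sec:struct}

Adjacency refers to $\HH_\alpha$ unless stated otherwise. Set
\[
\eta=\frac{\eps}{400k},\qquad M=\lceil4\eta^{-3}\rceil,\qquad m=\lceil\eta n\rceil .
\]
For $g=1,\dots,k$, define
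\begin{align*}
S_g&=\{l\in[n]:\ l\equiv n-g+1 \pmod M\},\\
J_g&=\{gm+1,\dots,(g+1)m\}\setminus(S_1\cup\dots\cup S_k),\\
Y_g&=S_g\cup[(k+1)m].
\end{align*}
The $2k$ sets $S_g,J_g$ are pairwise disjoint. Also $|S_g|\le n/M+1$, $|J_g|\ge m/2$ and $S_g\cup J_g\subseteq Y_g$. Let $0\le x_1\le\dots\le x_n\le\infty$. Comparing each term indexed by $S_g$ with the block of $M$ terms ending at it, or starting at it, gives
\begin{align}
\sum_{l\in S_g}x_l&\ge\frac1M\sum_{l\le n-k+1}x_l,\label{eq:sample}\\
\sum_{l\in Y_g}x_l&\le1+4k\eta\sum_{l\le n}x_l\qquad\text{if }x_n\le1.\label{eq:cost}
\end{align}
In \eqref{eq:cost} we also used that the first $(k+1)m$ terms make up at most a fraction $(k+2)\eta$ of the sum. Until Section~\ref{sec:finish} we fix $g$ and omit it from the notation.

\subsection{Building a connected seed}

Let $u=\lfloor a_m/2\rfloor$, so that $u\ge a_m/3$. For $T\subseteq S$, let $\nu(T)$ be the conditional probability, given the rings of $S$, that a probe with a uniformly random $u$-set has a neighbor in $T$. The function $\nu$ is monotone and subadditive. Let $\mathcal E$ be the event that some $C\subseteq S$ with $\nu(C)\ge1-3\eta$ lies in a single component of the subgraph induced on $S\cup J$.

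\begin{lemma}\label{lem:seed}
We have $\bP{\mathcal E}=1-O(n^{-1/(12M)})$.
\end{lemma}

\begin{proof}
Write $L=L_{[n]}$. Since $e^{-L(a_m)}\le q_{[n]}(a_m)\le q_m\le Q/m\le n^{-1/2}$, we have $L(a_m)\ge\frac12\log n$. We claim that $L(u)\ge\frac1{12}\log n$. This follows from Lemma~\ref{lem:shrink}, except possibly when $\alpha>1/2$ and $a_m/P>n^{-1/2}$. In that case $L(u)\ge\sum_{l=m}^{n-k+1}\alpha a_l/P\ge\sqrt n/4$. By \eqref{eq:sample},
\[
\bE{1-\nu(S)}=\prod_{l\in S}\big(1-\alpha p(u,a_l)\big)\le e^{-L(u)/M}\le n^{-1/(12M)}.
\]
By Markov's inequality, $\nu(S)\ge1-\eta$ with probability $1-O(n^{-1/(12M)})$.

Condition on the rings of $S$. Consider a set $T\subseteq S$ with $\nu(T)\ge\eta$ and $\nu(S\setminus T)\ge\eta$. For $l\in J$ we have $a_l\ge2u$, so $\Sigma_l$ can be generated by drawing two independent uniform $u$-sets and completing their union at random. Use one set to reach $T$ and the other to reach $S\setminus T$. This shows that $l$ has neighbors in both with probability at least $\eta^2$, independently for different $l$. The probability that some such $T$ has no such $l$ is at most
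\[
2^{n/M+1}e^{-\eta^2m/2}\le2e^{-\eta^3n/4}.
\]

Suppose that neither exceptional event occurs. Let $T_1,T_2,\dots$ be the intersections with $S$ of the components of the subgraph on $S\cup J$. Take the least $t$ with $\nu(T_1\cup\dots\cup T_t)\ge\eta$. No sensor of $J$ joins this union to the rest of $S$, so $\nu(\bigcup_{i>t}T_i)<\eta$. Also $\nu(\bigcup_{i<t}T_i)<\eta$. Subadditivity gives $\nu(T_t)\ge1-3\eta$.
\end{proof}

On $\mathcal E$, choose such a set $C$ by a fixed rule. Call a sensor \emph{good} if it lies outside $Y$ and has a neighbor in $C$. The next lemma says that a neighbor of a given sensor is still very likely to be good.

\begin{lemma}\label{lem:good}
Condition on the rings of, and the links within, a set $V\supseteq Y$, and suppose that $\mathcal E$ holds. Let $t\in V$, $A\subseteq\Sigma_t$ and $l\notin V$. Then the conditional probability that $\Sigma_l$ meets $A$, the link $lt$ is on, and $l$ is not good is at most $6\eta\,\alpha p(|A|,a_l)$.
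\end{lemma}

\begin{proof}
The event is empty if $t\in C$. Otherwise the link $lt$ is independent of the other two requirements and contributes a factor $\alpha$.

Since $a_l-1\ge u$, the ring $\Sigma_l$ can be coupled to contain a uniform $u$-set. The same is true conditionally on $x\in\Sigma_l$, for any given key $x$: draw the $u$-set, add $x$, and complete at random. Thus $l$ fails to be good with probability at most $3\eta$, with or without this conditioning. A union bound over $x\in A$ shows that $\Sigma_l$ meets $A$ and $l$ is not good with probability at most $3\eta\min\{1,|A|a_l/P\}$. Now use \eqref{eq:p}.
\end{proof}

\subsection{The case of heavy sensors}\label{sec:heavy}

Let $i$ be heavy, and apply Lemma~\ref{lem:good} with $V=Y\cup\{i\}$ and $A=\Sigma_i$. On $\mathcal E$, the sensors $l\notin V$ are independently good neighbors of $i$, each with probability at least $(1-6\eta)\pi_{il}$. By \eqref{eq:cost}, these probabilities sum to at least
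\[
(1-6\eta)\big(d_i-1-4k\eta(d_i+1)\big)\ge d_i/2>2\log n.
\]
By Lemma~\ref{lem:phi}(a) and a union bound,
\begin{equation}\label{eq:heavy}
\bP{\mathcal E\text{, and some heavy sensor has fewer than $k$ good neighbors}}\le n^{-1/2}.
\end{equation}

\subsection{The case of light sensors}

Call a sensor \emph{safe} if it is heavy or good. Let $T$ consist of one or two light sensors. For $t\in T$, let $A_t$ be the set of the $a_{\min\{t,R\}}$ smallest keys of $\Sigma_t$; thus $A_t=\Sigma_t$ if $t$ is regular. Let $N_T$ be the set of $l\notin T$ such that, for some $t\in T$, the ring $\Sigma_l$ meets $A_t$ and the link $lt$ is on.

\begin{lemma}\label{lem:thin}
Conditionally on the rings of $T$ and on the link variable within $T$, if there is one,
\[
\bP{\mathcal E\text{, and $N_T$ has fewer than $k$ safe members}}\le n^{\eps/2}\,\bP{|N_T|<k}.
\]
\end{lemma}

\begin{proof}
Work under the stated conditioning. The events $l\in N_T$, for $l\notin T$, are independent, with probabilities $\tau_l\le x_l:=\sum_{t\in T}\alpha p(|A_t|,a_l)$. Define
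\[
\tau_l'=\begin{cases}\tau_l&\text{if $l$ is heavy},\\ 0&\text{if $l$ is light and $l\in Y$},\\ \max\{\tau_l-6\eta x_l,0\}&\text{if $l$ is light and $l\notin Y$}.\end{cases}
\]
Let $V$ consist of $Y$, $T$ and all heavy sensors. Reveal the rings of $V$ and the links within $V$. This determines $\mathcal E$ and the heavy members of $N_T$. On $\mathcal E$, Lemma~\ref{lem:good} shows that each $l\notin V$ is independently a good member of $N_T$ with probability at least $\tau_l'$. These lower bounds do not depend on the newly revealed information. We may therefore drop the requirement $\mathcal E$ and average over the heavy sensors. This bounds the left side by $\Phi(\boldsymbol\tau')$.

For light $l$, \eqref{eq:rho} gives $\tau_l\le2\rho\le1/2$. For each $t\in T$ we have $\sum_{l\le n}\alpha p(|A_t|,a_l)\le4\log n+1$. By \eqref{eq:cost},
\[
\sum_l(\tau_l-\tau'_l)\le2\big(1+(4k+6)\eta(4\log n+1)\big)\le100k\eta\log n=\tfrac{\eps}{4}\log n.
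\]
Lemma~\ref{lem:phi}(b) now gives $\Phi(\boldsymbol\tau')\le n^{\eps/2}\Phi(\boldsymbol\tau)$, as required.
\end{proof}

We use the lemma twice. First let $T=\{i\}$, where $i$ is light but not regular. By \eqref{eq:delete} and \eqref{eq:rho},
\[
\bP{|N_T|<k}\le q_{[n]\setminus\{i,R\}}(a_R)\le2q_R\le4n^{\eps-1}.
\]
There are at most $n^{1-2\eps}+1$ such $i$, so
\begin{equation}\label{eq:top}
\bP{\mathcal E\text{, and some light $i>R$ has fewer than $k$ safe neighbors}}=O(n^{-\eps/2}).
\end{equation}

Next let $T=\{i,j\}$ with $j<i\le R$. If $\Sigma_i\cap\Sigma_j\ne\emptyset$ and $|N_T|<k$, then $E_{ij}$ occurs. Call the pair \emph{bad} if it is an edge of $\HH_{2\alpha}$ and $N_T$ has fewer than $k$ safe members. Lemma~\ref{lem:thin} and \eqref{eq:pairs} give
\begin{equation}\label{eq:bad}
\bP{\mathcal E\text{, and some regular pair is bad}}\le n^{\eps/2}\sum_{j<i\le R}2\alpha\,\bP{E_{ij}}\lesssim n^{\eps/2-1/8}.
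\end{equation}

\subsection{Completing the proof}\label{sec:finish}

Take $\beta'=1/(12M)$. With probability $1-O(n^{-\beta'})$, for every $g\in[k]$ the event $\mathcal E$ holds and the events in \eqref{eq:heavy}, \eqref{eq:top} and \eqref{eq:bad} do not. Assume this, and let $|X|<k$.

Choose $g$ such that $X$ misses $S_g\cup J_g$. The corresponding set $C$ lies in one component $\mathcal K$ of $\HH_\alpha-X$. Every good sensor outside $X$ belongs to $\mathcal K$. Every heavy sensor outside $X$ has a good neighbor outside $X$, so it belongs to $\mathcal K$ too. Thus $\mathcal K$ contains all safe sensors outside $X$. In the same way, it contains every light sensor $i>R$ outside $X$.

It remains to consider an edge of $\HH_{2\alpha}-X$ with two regular endpoints. This pair is not bad, so one endpoint has a safe neighbor outside $X$ and lies in $\mathcal K$. \qed

\section{A proof of Theorem \ref{thm:single} -- Rings with a single key}\label{sec:single}

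Call a key \emph{scarce} if it lies in fewer than $k$ of $\Sigma_1,\dots,\Sigma_n$. We claim that, for $n>k$, the graph $\HH_1^+$ is $k$-connected if and only if $\HH_1$ is $k$-connected and no added sensor holds a scarce key.

These conditions suffice, because adding a node with at least $k$ neighbors preserves $k$-connectivity. Conversely, if an added sensor holds a scarce key, deleting the original holders of that key separates it from the other original sensors. Also, if a path joins two original sensors through added sensors only, then all nodes on it share a key and its ends are adjacent. So every vertex cut of $\HH_1$ is a cut of $\HH_1^+$. This proves the claim. With $f(z)=(1-z/P)^s$, it follows that
\begin{equation}\label{eq:exact}
\bP{\HH_1^+\text{ is $k$-connected}}=\bE{f(Z)\,\mathbf 1[\HH_1\text{ is $k$-connected}]}.
\end{equation}

Let $q_0=q_{[n]}(1)$ be the probability that a given key is scarce. Lemma~\ref{lem:probes}(a), applied to single keys, shows that $\var[Z]\le\bE{Z}=Pq_0$. We also have
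\begin{equation}\label{eq:Qq}
Q\le4nq_0^2 .
\end{equation}
Indeed, if $a_1>P/2$, then $\HH_1$ is complete and $Q=0$. Otherwise the same lemma and \eqref{eq:delete} give $q_i\le q_1\le q_{[n]\setminus\{1\}}(1)^2\le(2q_0)^2$.

Suppose that $Pq_0\ge n^{1/4}$. By Chebyshev's inequality, $|Z/(Pq_0)-1|\le n^{-1/12}$ outside an event of probability at most $n^{-1/12}$. Since $|zf'(z)|\le1$ on $[0,P]$, we obtain
\[
\bE{|f(Z)-f(Pq_0)|}=O(n^{-1/12}).
\]
The theorem then follows from \eqref{eq:exact} and \eqref{eq:main}.

Suppose instead that $Pq_0<n^{1/4}$. If $P\ge n^{9/10}$, then $q_0\le n^{-13/20}$. If $P<n^{9/10}$, the same bound follows from Lemma~\ref{lem:phi}(a), since $\sum_la_l/P\ge n^{1/10}$. By \eqref{eq:Qq}, $Q\le4n^{-3/10}$. So both the indicator in \eqref{eq:exact} and the product $\prod_i(1-q_i)$ may be replaced by $1$ at a cost of $O(n^{-\beta})$. \qed

\section*{\LARGE Appendix}
\appendix

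\section{A proof of Corollary \ref{cor:iid}}

Let $v=\bE{\xi^2}/\,\bE{\xi}^2$. We first show that
\begin{equation}\label{eq:cv}
\bE{p(a,\xi)^2}\le v\,\lambda(a)^2 .
\end{equation}
Put $g=p(a,\xi)$ and $h=g/\xi$, and let $\widehat{\mathbb E}$ denote expectation under the size-biased law of $\xi$. As functions of $\xi$, $g$ is nondecreasing and $h$ is nonincreasing. Two applications of Chebyshev's association inequality give
\[
\bE{g^2}=\bE{\xi}\,\widehat{\mathbb E}[gh]\le\bE{\xi}\,\widehat{\mathbb E}[\xi h]\,\widehat{\mathbb E}[h]\le\bE{\xi}\,\widehat{\mathbb E}[\xi]\,\widehat{\mathbb E}[h]^2=v\lambda(a)^2.
\]

Let $a_1,\dots,a_n$ now be the unsorted random sizes. Put $x_i=n\alpha\lambda(a_i)$ and $\tilde q_i=\psi(x_i)$, and condition on $a_i$. The degree $D_i$ is then binomial with parameters $n-1$ and $x_i/n$. If $x_i>4\log n$, both $\bE{q_i\mid a_i}$ and $\tilde q_i$ are at most $n^{-2}$.

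If $x_i\le4\log n$, then \eqref{eq:cv} and \eqref{eq:moment} give, uniformly in $a_i$,
\[
\var[d_i\mid a_i]\le\mathbb E\Big[\sum_{j\ne i}\pi_{ij}^2\Bigm|a_i\Big]\le vx_i^2/n=o(1).
\]
Moreover $\bE{d_i\mid a_i}=x_i+o(1)$ and $|(\log\psi)'|\le1$. By Lemma~\ref{lem:phi}(c), the ratio $q_i/\tilde q_i$ tends to $1$ in conditional probability. The same lemma, applied to the binomial law, shows that its conditional mean tends to $1$. Since the ratio is nonnegative, it tends to $1$ in conditional $L^1$, uniformly in $a_i$. Combining the two cases,
\[
\sum_i\bE{|q_i-\tilde q_i|}=o(1+\Lambda).
\]

Passing to a subsequence, we may assume that $\Lambda$ is bounded or tends to infinity. In the first case, \eqref{eq:main} and the independence of the $\tilde q_i$ show that the probability of $k$-connectivity is
\[
\mathbb E\Big[\prod_i(1-\tilde q_i)\Big]+o(1)=(1-\Lambda/n)^n+o(1)=e^{-\Lambda}+o(1).
\]
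In the second case, $\sum_i\tilde q_i$ has mean $\Lambda$ and variance at most $\Lambda$. Hence $Q\to\infty$ in probability, and the probability of $k$-connectivity tends to zero. \qed

\section{A proof of Corollary \ref{cor:classes}}

(a) Here $\bE{\xi^2}\le K_r\bE{\xi}\le\bE{\xi}^2/\mu_r$, so Corollary~\ref{cor:iid} applies with $\Lambda=n\sum_i\mu_i\psi(n\alpha\lambda_i)$. This lies between $\mu_1n\psi(n\alpha\lambda_1)$ and $n\psi(n\alpha\lambda_1)$. For $x=\log n+(k-1)\log\log n+\gamma$ with $\gamma$ bounded,
\[
n\psi(x+y)=\frac{e^{-\gamma-y}}{(k-1)!}+o(1)\qquad\text{uniformly in }y\ge0.
\]
All three assertions follow from this and the monotonicity of $\psi$.

(b) Whp each class has $\mu_in(1+O(n^{-1/3}))$ members. Condition on such class sizes and apply Theorem~\ref{thm:single} to the sensors with at least two keys, with $s\sim\mu_1n$. We keep the notation of Section~\ref{sec:single}, and pass to subsequences freely. Put $x=n(\Kavg-\mu_1)/P$. Summing over the rings with at least two keys, we have $\sum_la_l/P=x(1+O(n^{-1/3}))$.

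If $x>4\log n$, then $q_0$ and $\psi(x)$ are at most $n^{-2}$. Thus $Q$, $sq_0$ and $\Lambda^*$ tend to zero, and both sides of the claimed formula tend to one.

Assume that $x\le4\log n$. Then $K_r/P=O(\log n/n)$, and in particular $P=\Omega(n/\log n)$. Fix $j$ keys and reveal their holders one key at a time. Suppose that the first $t<j$ of them are scarce. The next key is then held by sensor $l$ independently with probability $(a_l-h_l)/(P-t)$, where $h_l$ counts the revealed keys in $\Sigma_l$ and $\sum_lh_l<jk$. These probabilities have sum $x+o(1)$ and sum of squares $o(1)$. By Lemma~\ref{lem:phi}(c), $q_0\sim\psi(x)$, and the $j$th factorial moment of $Z$ is asymptotic to $(P\psi(x))^j$.

Let $P\psi(x)\to z$ and $\mu_1n/P\to\theta$, with $z,\theta\in[0,\infty]$. If $z<\infty$, then $Z$ converges in distribution to a Poisson variable of mean $z$, and
\[
\bE{f(Z)}\to\exp\big(-z(1-e^{-\theta})\big)=\lim e^{-\Lambda^*}.
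\]
If $z=\infty$, then $Z/(Pq_0)\to1$ in probability, so that $\bE{f(Z)}=e^{-sq_0}+o(1)$. Here either $\theta=0$ and $sq_0\sim\Lambda^*$, or $\theta>0$ and both $sq_0$ and $\Lambda^*$ tend to infinity. In every case, $\bE{f(Z)}=e^{-\Lambda^*}+o(1)$.

Finally, if $q_0\le n^{-2/3}$, then $\prod_i(1-q_i)\to1$ by \eqref{eq:Qq}. Otherwise $\Lambda^*\ge\frac12\min\{P,\mu_1n\}\psi(x)\to\infty$, and both sides of the claimed formula tend to zero. \qed

\end{document}
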